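\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\K{\Bbbk}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\CYB{\operatorname{CYB}}
\newcommand\av{\operatorname{av}}
\newcommand\op{\mathrm{op}}
\newcommand\Ar{\vec{\mathcal{A}}}
\newcommand\T{\mathsf{T}}
\newcommand\calH{\mathcal{H}}
\newcommand\calP{\mathcal{P}}
\newcommand\calV{\mathcal{V}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fU{\mathfrak{U}}
\newcommand\gpS{\mathfrak{S}}
\newcommand\catLie{\mathcal{C}at_{\mathcal{L}ie}}
\newcommand\catLieC{\mathcal{C}at_{\mathcal{L}ie^{\mathrm{C}}}}
\newcommand\catLier{\mathcal{C}at_{\mathcal{L}ie^{r}}}

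\title[A universal finite type invariant of virtual knots]{Arrow diagrams and a universal finite type\\ invariant of virtual knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bar-Natan, Halacheva, Leung and Roukema conjectured that every weight system of virtual knots comes from a finite type invariant.
We prove all eighteen versions of the conjecture over a field of characteristic $0$.
Following Katada's treatment of Jacobi diagrams, we obtain arrow diagrams by tensoring a module over the PROP for Lie algebras with a bimodule.
We then compute the Drinfeld element of the Etingof--Kazhdan quantization, and deduce a universal finite type invariant of virtual tangles.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\K$ be a field of characteristic $0$.
By a theorem of Kontsevich \cite{Kontsevich}, every weight system on chord diagrams is the leading term of a $\K$-valued Vassiliev invariant.
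The virtual knots of Kauffman \cite{Kauffman} have their own theory of finite type invariants, due to Goussarov, Polyak and Viro \cite{GPV}, in which the \emph{arrow diagrams} studied by Polyak \cite{Polyak} take the place of chord diagrams.
The construction of a Kontsevich invariant for virtual knots is one of the problems collected in \cite{Ohtsuki}.
Bar-Natan, Halacheva, Leung and Roukema \cite{BHLR} listed the expected relations among arrow diagrams for eighteen versions of the notion of a virtual knot.
They checked by computer that there are no further relations in degree at most $5$, and conjectured that this holds in all degrees, that is, that every weight system integrates.

The corresponding statement is known for welded knots, by Bar-Natan and Dancso \cite{BD}, and for pure virtual braid groups, by Lee \cite{Lee}.
Arrow diagrams are closely related to Lie bialgebras \cite{Polyak, Haviv}, and the quantization theory of Etingof and Kazhdan \cite{EK1, EK2} has long been expected to be the right tool for virtual knots \cite{Haviv, BHLR, BD}.
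That theory quantizes solutions of the classical Yang--Baxter equation, and Enriquez \cite{Enriquez1, Enriquez2} described the universal algebras in which its formulas live.
This accounts, in essence, for the braid-like Reidemeister moves.
It does not account for the first move, or for the second move with oppositely oriented strands.
The usual quantum invariants of virtual diagrams depend on rotation numbers \cite{Kauffman}, and the identities needed for these two moves involve diagrams outside the universal algebras.
To our knowledge, the conjecture for virtual knots has remained open beyond degree $5$.

The aim of this paper is to prove the conjecture.
We use an idea of Katada \cite{Katada}, which builds on work of Powell \cite{Powell} and of Habiro and Massuyeau \cite{HM}.
Katada places a Lie algebra and a Hopf algebra in one category, and recovers Jacobi diagrams on oriented strands from a module over the PROP $\catLie$ for Lie algebras by tensoring with the bimodule of morphisms from the former to the latter.
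We replace the Casimir element of \cite{Katada} by a classical $r$-matrix.
Arrow diagrams then become the tensors of an enveloping algebra, in a category which also contains a Lie bialgebra that can be quantized.

\subsection{Integration of weight systems}
The eighteen versions are obtained by choosing round, long or descending knots, choosing the standard, braid-like or R2-only set of moves, and allowing or forbidding the first Reidemeister move.
(See Section \ref{sectionfinitetype} for the definitions.)

\begin{theorem}[see Theorems \ref{main} and \ref{mainR2}]\label{mainintro}
In each of the eighteen versions, every weight system of degree $n$ is the weight system of an invariant of type $\le n$.
For the standard and the braid-like moves, the same is true of virtual links and tangles with any number of components.
\end{theorem}

For the standard and the braid-like moves, we obtain all invariants from a single one, $Z$.
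It replaces each crossing by a fixed series $R^{\pm1}$ of arrow diagrams on two strands, and so it is compatible with disjoint union and with gluing of strands.

Goussarov, Polyak and Viro \cite{GPV} conjectured that finite type invariants of classical knots extend to long virtual knots.
We do not prove this, but Theorem \ref{mainintro} reduces its degree-preserving form over $\K$ to a question about diagrams (Corollary \ref{GPVcor}).

\subsection{The Drinfeld element}
Let $r=\sum a\otimes b$ denote an arrow, and let $\kappa=\sum ba$ and $\kappa'=\sum ab$ denote the two diagrams with one arrow on one strand.
The two problematic moves are controlled by the following formula.

\begin{theorem}[see Theorems \ref{theta} and \ref{Rmatrix}]
The Drinfeld element of the Etingof--Kazhdan quantization is $e^{-\kappa}$.
Consequently, there is a solution $R=1+r+\cdots$ of the quantum Yang--Baxter equation in arrow diagrams whose inverse, for the product which is reversed on the second strand, is $(1\otimes e^{-\kappa})R^{-1}(1\otimes e^{\kappa})$.
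\end{theorem}

The principle that the square of the antipode of a quantization is the exponential of a multiple of the composite of the cobracket and the bracket goes back to Drinfeld, and is not ours.
We need the Drinfeld element itself, as an arrow diagram, and we give a proof of the formula above.

\subsection{Outline}
Section \ref{sectionfinitetype} contains the definitions and the statement of the conjecture.
In Section \ref{sectionmodule}, we identify the module of arrow diagrams, and in Section \ref{sectionDrinfeld}, we compute the Drinfeld element.
In Section \ref{sectionZ}, we construct $Z$ and prove Theorem \ref{mainintro} for the standard and the braid-like moves.
The R2-only versions need a different, combinatorial argument, which occupies Section \ref{sectionR2}.
Section \ref{sectionperspectives} concerns classical knots and remaining questions.

\section{Finite type invariants of virtual knots}\label{sectionfinitetype}
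This section fixes our conventions, which follow \cite{GPV, BHLR}.

\subsection{Gauss diagrams and moves}
Let $X$ be a compact oriented $1$-manifold with ordered components, and let $X_n$ be the disjoint union of $n$ intervals.
An \emph{arrow diagram} on $X$ is a finite set of arrows, each with a tail and a head in the interior of $X$, such that all ends are distinct. It is considered up to isotopy of $X$.
Its \emph{degree} is the number of arrows.
A \emph{Gauss diagram} is an arrow diagram with a sign on each arrow.

We multiply diagrams on $X_n$ by concatenation, in such a way that in $DD'$ the ends of $D'$ come first along each interval.
Let $r_{ij}$ be the diagram with one arrow, from the $i$-th interval to the $j$-th.

Two ends are \emph{adjacent} if they bound an arc containing no other end.
An arrow is \emph{isolated} if its two ends are adjacent.
A \emph{pair} consists of two arrows with adjacent tails and adjacent heads.
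It is \emph{parallel} if its tails and its heads occur in the same order, and \emph{antiparallel} otherwise.
To \emph{flip} a pair is to exchange its two tails.
The moves on Gauss diagrams are the following, and their inverses.
\begin{itemize}
\item[(R1)] Erase an isolated arrow.
\item[(R2b)] Erase a parallel pair with opposite signs.
\item[(R2c)] Erase an antiparallel pair with opposite signs.
\item[(R3)] On three disjoint intervals in $X$, replace $r_{12}r_{13}r_{23}$ by $r_{23}r_{13}r_{12}$, all signs being positive.
\end{itemize}
The other braid-like forms of the third Reidemeister move follow from R2b and R3, and the remaining forms follow once R2c is allowed.

A \emph{theory} $\T$ is one of the three sets
\begin{gather*}
\text{standard: }\{\mathrm{R2b},\mathrm{R2c},\mathrm{R3}\},\quad
\text{braid-like: }\{\mathrm{R2b},\mathrm{R3}\},\quad
\text{R2-only: }\{\mathrm{R2b},\mathrm{R2c}\},
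\end{gather*}
with or without R1 added.
An \emph{invariant} is a $\K$-valued function of Gauss diagrams on $X$ which is unchanged by the moves in $\T$.
For the standard theory with R1, these are the invariants of virtual tangles.
We speak of \emph{round} knots if $X$ is a circle and of \emph{long} knots if $X=X_1$.
For \emph{descending} knots, we take $X=X_1$ and keep only the diagrams in which every tail precedes its head, and the moves between such diagrams.
Here all forms of the third move that hold in $\T$ are allowed.

\subsection{Weight systems}
For a Gauss diagram $G$, put
$$\langle G\rangle=\sum_{G'\subset G}(-1)^{|G\setminus G'|}G',\qquad\text{so that}\qquad G=\sum_{G'\subset G}\langle G'\rangle .$$
An invariant $v$ has \emph{type} $\le n$ if $v\langle G\rangle=0$ whenever $|G|>n$.
Let $\calV^{\T}_n(X)$ be the space of such invariants.

We consider three relations on linear combinations of arrow diagrams.
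\begin{itemize}
\item[(6T)] On any three disjoint intervals in $X$, the following combination vanishes:
$$\CYB_{123}=[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}].$$
\item[(XII)] A diagram is unchanged when a pair is flipped.
\item[(FI)] A diagram with an isolated arrow is zero.
\end{itemize}
Let $\Ar^{\T}(X)=\bigoplus_n\Ar^{\T}_n(X)$ be the span of arrow diagrams modulo 6T if $\mathrm{R3}\in\T$, modulo XII if $\mathrm{R2c}\in\T$, and modulo FI if $\mathrm{R1}\in\T$.
In the descending case, only descending diagrams and the relations among them are used.
We write $\Ar(X)$ for the quotient by 6T alone.
A \emph{weight system} of degree $n$ is a linear functional on $\Ar^{\T}_n(X)$.

For $v\in\calV_n^{\T}(X)$ and an arrow diagram $D$ of degree $n$, put $w_v(D)=v\langle D^+\rangle$, where $D^+$ is $D$ with positive signs.
The following is the known half of the comparison.

\begin{lemma}[\cite{GPV, BHLR}]\label{easy}
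The assignment $v\mapsto w_v$ induces an injective map
\begin{gather}\label{symbol}
\calV^{\T}_n(X)/\calV^{\T}_{n-1}(X)\to\Ar^{\T}_n(X)^*.
\end{gather}
Moreover, for $|G|=n$, the number $v\langle G\rangle$ is the value of $w_v$ on the underlying arrow diagram, multiplied by the product of the signs of $G$.
\end{lemma}

\begin{proof}
Suppose that a move replaces $G_1$ by $G_2$ inside some intervals, and let $E$ be a Gauss diagram outside them.
Applying the move in the presence of each subdiagram of $E$ and taking the alternating sum, we obtain
$$\sum_{G\subset G_1}v\langle E\cup G\rangle=\sum_{G\subset G_2}v\langle E\cup G\rangle .$$
For $|E|=n-1$, the move R2b shows that changing one sign changes $v\langle -\rangle$ to its negative in degree $n$, and R1 gives FI.
For $|E|=n-2$, the difference of the equations for R2b and R2c gives XII, and R3 gives 6T.
If $w_v=0$, then $v\langle G\rangle=0$ for all $|G|\ge n$, so $v$ has type $\le n-1$.
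\end{proof}

\begin{conjecture}[\cite{BHLR}]\label{BHLRconj}
For round, long and descending knots, and for each of the six theories, the map \eqref{symbol} is an isomorphism for all $n$.
\end{conjecture}

\section{The module of arrow diagrams}\label{sectionmodule}
In this section, we realize $\Ar(X_n)$ as a hom-space into the $n$-th tensor power of an enveloping algebra.
The method is that of \cite[Sections 3.4 and 3.5]{Katada}.

\subsection{The bimodule}
For a $\K$-linear PROP $\calP$, possibly with several colors, let $\calP^{\oplus}$ be the category obtained by formally adjoining countable direct sums and direct summands.
It is symmetric monoidal, with unit $I$, and it contains $\calP$ as a full subcategory.
For an object $Y$ of $\calP$, the functor $\Hom(Y,-)$ preserves direct sums.
We use formulas with elements as shorthand for identities between morphisms.

Let $L$ be the generating Lie algebra of $\catLie$.
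By the Poincar\'e--Birkhoff--Witt theorem, its enveloping algebra exists in $\catLie^{\oplus}$, with underlying object $U=\bigoplus_k \mathrm{Sym}^kL$.
It is a cocommutative Hopf algebra $(U,\mu,\eta,\Delta,\varepsilon,S_0)$, with a map $i:L\to U$ such that $i[x,y]=i(x)i(y)-i(y)i(x)$.
Put
$$B(m,n)=\Hom(L^{\otimes m},U^{\otimes n}).$$
This is the multilinear part of the $n$-th tensor power of the free associative algebra on $m$ generators.
Hence it has a basis consisting of the arrangements of $m$ labeled points on $X_n$.
Up to a sign convention, $B$ is the bimodule of Powell \cite{Powell}, in the form $\mathbf{A}^L_0(L^{\otimes -},H^{\otimes -})$ given to it in \cite{Katada}.

\subsection{The PROP for Lie algebras with an $r$-matrix}
Let $\catLier$ be the PROP obtained from $\catLie$ by adjoining a morphism $r=\sum a\otimes b:I\to L\otimes L$ of degree $1$, subject to the relations
\begin{gather*}
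\CYB_{123}=0,\qquad [x\otimes1+1\otimes x,\,t]=0\quad(x\in L),\qquad\text{where } t=r+r_{21}.
\end{gather*}
In this category, $L$ is a Lie bialgebra with the cobracket $\delta(x)=[x\otimes 1+1\otimes x,r]$.
The image of $U$ in $\catLier^{\oplus}$ is again denoted by $U$.
An arrow diagram on $X_n$ defines a morphism $I\to U^{\otimes n}$: put a copy of $r$ on each arrow, with $a$ at the tail and $b$ at the head, and multiply along the intervals.

\begin{proposition}\label{arrowmodule}
This construction gives isomorphisms
$$\Ar(X_n)\cong B(-,n)\otimes_{\catLie}\catLier(0,-)\cong\Hom_{\catLier^{\oplus}}(I,U^{\otimes n}).$$
\end{proposition}

\begin{proof}
For an object $Y$ of $\catLie^{\oplus}$, composition defines a map
$$\Hom(L^{\otimes-},Y)\otimes_{\catLie}\catLier(0,-)\to\Hom_{\catLier^{\oplus}}(I,Y).$$
It is bijective for $Y=L^{\otimes m}$ by the Yoneda lemma, and both sides preserve direct sums and summands.
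This gives the second isomorphism.

Before the two relations are imposed, the degree $d$ part of $\catLier(0,-)$ is the module $\catLie(2d,-)_{\gpS_d}$ generated by $r^{\otimes d}$, where $\gpS_d$ permutes the copies of $r$.
The first relation kills the submodule generated by $\CYB_{123}\otimes r^{\otimes(d-2)}$.
In an instance of the second relation, $x$ is a Lie monomial in the ends of the other copies of $r$.
By the Jacobi identity, we may assume that $x$ is a single end.
Then the relation follows from the first one, because
\begin{gather*}
[t_{12},r_{13}+r_{23}]=\CYB_{123}+\CYB_{213},\quad
[r_{31}+r_{32},t_{12}]=\CYB_{312}+\CYB_{321}.
\end{gather*}
Therefore, we have an exact sequence
$$\catLie(2d-1,-)\to\catLie(2d,-)_{\gpS_d}\to\catLier(0,-)_d\to0 .$$
The functor $B(-,n)\otimes_{\catLie}-$ is right exact, and it turns the first map into $B(2d-1,n)\to B(2d,n)_{\gpS_d}$.
The target has the arrow diagrams of degree $d$ as a basis, and the image is spanned by the 6T relations.
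\end{proof}

\begin{remark}
The tensor $t$ is a Casimir element, so $\catLier(0,-)$ is a module over the PROP $\catLieC$ for Casimir Lie algebras.
Proposition \ref{arrowmodule} says that $\Ar(X_-)$ underlies its image under the left adjoint functor of \cite[Section 4]{Katada}.
\end{remark}

From now on, we treat elements of $\Ar(X_n)$ as elements of $U^{\otimes n}$ and omit $i$ from the notation.
We also allow formal series with respect to the degree.
The isolated arrows are $\kappa=\sum ba$ and $\kappa'=\sum ab=S_0(\kappa)$.

\begin{lemma}\label{slide}
Modulo 6T and XII, an isolated arrow can be moved past any end of another arrow.
\end{lemma}

\begin{proof}
Let $\sum a'\otimes b'$ be a second copy of $r$.
The element $\xi=\sum(aa'-a'a)\otimes bb'$ is the difference of a parallel and an antiparallel pair.
The relation 6T reads
$$\sum[a,a']\otimes b\otimes b'+\sum a\otimes[b,a']\otimes b'+\sum a\otimes a'\otimes[b,b']=0.$$
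Applying $x\otimes y\otimes z\mapsto yx\otimes z$ and $x\otimes y\otimes z\mapsto x\otimes zy$, we get
$$[\kappa\otimes1,r]=\xi=-[1\otimes\kappa,r].$$
This proves the lemma for $\kappa$.
The sum $\kappa+\kappa'=\mu(t)$ is central since $t$ is invariant, so the lemma also holds for $\kappa'$.
\end{proof}

\section{The Drinfeld element}\label{sectionDrinfeld}
We first state the results of Enriquez and of Etingof and Kazhdan that we need, and then compute the Drinfeld element.

\subsection{The universal algebras}
Let $\fa$ be a Lie bialgebra, with cobracket $\delta(x)=x'\otimes x''$.
A \emph{Drinfeld--Yetter module} is an $\fa$-module $V$ with a coaction $V\to\fa\otimes V$, $v\mapsto v^-\otimes v^0$, such that
\begin{align}
\delta(v^-)\otimes v^0&=(v^-\otimes v^{0-}-v^{0-}\otimes v^-)\otimes v^{00},\label{DY1}\\
(x\cdot v)^-\otimes(x\cdot v)^0&=v^-\otimes x\cdot v^0+[x,v^-]\otimes v^0+x'\otimes x''\cdot v.\label{DY2}
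\end{align}
On a tensor product, the action and the coaction are given by the Leibniz rule.

Consider the colored PROP freely generated by a Lie bialgebra $\fa$ and $n$ Drinfeld--Yetter modules $V_1,\dots,V_n$.
Let $\fU_n$ be the algebra of endomorphisms of $V_1\otimes\cdots\otimes V_n$, graded by the total number of cobrackets and coactions.
An arrow diagram on $X_n$ is \emph{normally ordered} if on each interval all tails precede all heads.
Such a diagram defines an element of $\fU_n$, in which tails are coactions and heads are actions.
For example,
$$r(v\otimes w)=v^0\otimes v^-\cdot w,\qquad\kappa(v)=v^-\cdot v^0 .$$

\begin{theorem}[Enriquez \cite{Enriquez1, Enriquez2}; see {\cite[Section 5]{ATL2}} for this form]\label{basis}
The normally ordered arrow diagrams on $X_n$ form a basis of $\fU_n$.
\end{theorem}

Evaluation on $V_1\otimes V_2$ defines an algebra map $\Delta:\fU_1\to\fU_2$.
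It sends a diagram to the sum of all ways of distributing its ends between two intervals.
In particular, with $t=r+r_{21}$, we have
\begin{gather}\label{Deltakappa}
\Delta(\kappa)=\kappa\otimes1+1\otimes\kappa+t .
\end{gather}

\begin{lemma}\label{universal}
\begin{enumerate}[(1)]
\item If $x\in\fU_1$ has positive degree and $\Delta(x)=x\otimes1+1\otimes x$, then $x=0$.
\item The element $\kappa\otimes1+1\otimes\kappa$ is central in $\fU_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be a normally ordered diagram of positive degree on $X_1$.
Let $D'$ be obtained from it by putting all tails on the first interval and all heads on the second.
The coefficient of $D'$ in $\Delta(x)$ is the coefficient of $D$ in $x$, while $D'$ does not occur in $x\otimes 1+1\otimes x$.
This proves (1).

Put $\partial x=\frac12[x',x'']$.
From \eqref{DY2} and \eqref{DY1}, we obtain
\begin{align*}
\kappa(x\cdot v)&=v^-\cdot x\cdot v^0+[x,v^-]\cdot v^0+x'\cdot x''\cdot v=x\cdot\kappa(v)+\partial x\cdot v,\\
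\kappa(v)^-\otimes\kappa(v)^0&=v^-\otimes\kappa(v^0)+[v^-,v^{0-}]\otimes v^{00}=v^-\otimes\kappa(v^0)+\partial v^-\otimes v^0 .
\end{align*}
Hence, when $\kappa\otimes1+1\otimes\kappa$ is moved from the beginning of a diagram to its end, each tail contributes the diagram with $\partial$ inserted on its arrow, and each head contributes the negative of this.
The contributions cancel, which proves (2).
\end{proof}

\subsection{Quantization}
Let $\calH$ be a Hopf algebra with invertible antipode $S$.
A \emph{Yetter--Drinfeld module} is a left $\calH$-module $V$ with a left coaction $v\mapsto v_{-1}\otimes v_0$ such that
$$(h\cdot v)_{-1}\otimes(h\cdot v)_0=h_1v_{-1}S(h_3)\otimes h_2\cdot v_0 .$$
These modules form a braided monoidal category.
The braiding is the symmetry composed with
\begin{gather}\label{defR}
R(v\otimes w)=v_0\otimes v_{-1}\cdot w,\qquad\text{and}\qquad R^{-1}(v\otimes w)=v_0\otimes S^{-1}(v_{-1})\cdot w .
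\end{gather}
In particular, $R$ satisfies the quantum Yang--Baxter equation.

Fix a Drinfeld associator over $\K$.
Let $\calP^{\oplus}[[\hbar]]$ be the category whose morphisms are formal power series of morphisms of $\calP^{\oplus}$.

\begin{theorem}[Etingof--Kazhdan \cite{EK1, EK2, EK6}]\label{EK}
Let $\fa$ be a Lie bialgebra in $\calP^{\oplus}$.
The following data exist in $\calP^{\oplus}[[\hbar]]$.
\begin{enumerate}[(1)]
\item A Hopf algebra structure with invertible antipode on $\calH=\bigoplus_k\mathrm{Sym}^k\fa$.
\item For each Drinfeld--Yetter module $V$, a structure $F(V)$ of Yetter--Drinfeld module over $\calH$ on the object $V$. Its coaction is trivial modulo $\hbar$, and $R=1+\hbar r+O(\hbar^2)$ on $F(V)\otimes F(W)$.
\item Isomorphisms $J=1+O(\hbar):F(V)\otimes F(W)\to F(V\otimes W)$ of Yetter--Drinfeld modules such that $R=J_{21}^{-1}e^{\hbar t/2}J$.
\end{enumerate}
These data are given by universal formulas.
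That is, each matrix entry of the coefficient of $\hbar^d$ is a linear combination, independent of $\calP$, $\fa$, $V$ and $W$, of morphisms built from symmetries, brackets, actions, and a total of $d$ cobrackets and coactions.
\end{theorem}

For the formulation in terms of PROPs, see \cite{ATL1}, and for a short construction, see \cite{Severa}.
Conventions with right coactions are converted to ours by using the antipode, passing to the inverse braiding and changing the sign of the classical coaction.
Since the power of $\hbar$ records the degree, we set $\hbar=1$ and regard $R$ and $J$ as formal series in $\fU_2$.

\subsection{Computation of the Drinfeld element}
The \emph{Drinfeld element} is the endomorphism
$$\theta(v)=S(v_{-1})\cdot v_0$$
of a Yetter--Drinfeld module.
The following identities are standard \cite{Drinfeld}. We check them in our conventions.

\begin{lemma}\label{thetalemma}
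We have
\begin{gather*}
\theta(h\cdot v)=S^2(h)\cdot\theta(v),\qquad\theta_{V\otimes W}=(R_{21}R)^{-1}(\theta_V\otimes\theta_W).
\end{gather*}
\end{lemma}

\begin{proof}
The Yetter--Drinfeld condition gives
\begin{align*}
\theta(h\cdot v)&=S^2(h_3)S(v_{-1})S(h_1)h_2\cdot v_0=S^2(h)\cdot\theta(v),\\
\theta(v)_{-1}\otimes\theta(v)_0&=S(v_{-2})v_{-1}S^2(v_{-4})\otimes S(v_{-3})\cdot v_0=S^2(v_{-1})\otimes\theta(v_0).
\end{align*}
Hence $R_{21}^{-1}(\theta(v)\otimes\theta(w))=S(w_{-1})\cdot\theta(v)\otimes\theta(w_0)$, and $R^{-1}$ maps this to
$$S(w_{-2})\cdot\theta(v_0)\otimes S(w_{-3})S(v_{-1})w_{-1}\cdot\theta(w_0).$$
Since $w_{-1}\cdot\theta(w_0)=w$, the result is $S(w_{-1})\cdot\theta(v_0)\otimes S(w_{-2})S(v_{-1})\cdot w_0$, which is $\theta_{V\otimes W}(v\otimes w)$.
\end{proof}

\begin{theorem}\label{theta}
For every Drinfeld--Yetter module $V$, we have $\theta=e^{-\kappa}$ on $F(V)$.
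\end{theorem}

\begin{proof}
By the universality in Theorem \ref{EK}, $\theta$ is given by a formal series in $\fU_1$ with constant term $1$, and $\Delta(\theta)$ is the Drinfeld element of $F(V_1\otimes V_2)$.
Put $\Delta_J(x)=J^{-1}\Delta(x)J$.
Since $J$ is an isomorphism of Yetter--Drinfeld modules and $R_{21}R=J^{-1}e^tJ$, Lemma \ref{thetalemma} gives
$$\Delta_J(\theta)=J^{-1}e^{-t}J\,(\theta\otimes\theta).$$
By \eqref{Deltakappa} and Lemma \ref{universal}(2), we have
$$\Delta_J(e^{\kappa})=(e^{\kappa}\otimes e^{\kappa})\,J^{-1}e^{t}J .$$
Therefore, $\gamma=e^{\kappa}\theta$ satisfies $\Delta_J(\gamma)=\gamma\otimes\gamma$.
If $\gamma\ne1$, then the lowest term $x$ of $\gamma-1$ satisfies $\Delta(x)=x\otimes1+1\otimes x$, which contradicts Lemma \ref{universal}(1).
\end{proof}

\section{The invariant $Z$}\label{sectionZ}
We now transfer the results of Section \ref{sectionDrinfeld} to arrow diagrams, where products can be taken in any order, and prove the main theorem.

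\subsection{The $R$-matrix}
Apply Theorem \ref{EK} to the Lie bialgebra $L$ in $\catLier^{\oplus}$.
The object $U$ is a Drinfeld--Yetter module with
$$x\cdot v=xv,\qquad v^-\otimes v^0=\sum b\otimes av .$$
Indeed, \eqref{DY1} is the relation $\CYB_{123}=0$, and \eqref{DY2} follows from the invariance of $t$.
The action and the coaction commute with right multiplication, and hence so does every morphism given by a universal formula.

Thus $R$ and $J$ act on $U\otimes U$ as left multiplication by formal series in $\Ar(X_2)$, by Proposition \ref{arrowmodule}.
We denote these series by the same letters.
Likewise, the action and the coaction on $F(U)$ have the form
$$h\cdot v=\pi(h)v,\qquad v_{-1}\otimes v_0=\sum\beta\otimes\alpha v,$$
for an algebra map $\pi:\calH\to U$ and an element $\sum\beta\otimes\alpha$ of $\calH\otimes U$.
By \eqref{defR}, we have
$$R=\sum\alpha\otimes\pi(\beta),\qquad R^{-1}=\sum\alpha\otimes\pi S^{-1}(\beta).$$

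Define a second product on $\Ar(X_2)$ by $(x\otimes y)*(x'\otimes y')=xx'\otimes y'y$, and let $\widetilde R$ be the inverse of $R$ for this product.
Write $\mu(x\otimes y)=xy$ and $\mu^{\op}(x\otimes y)=yx$.

\begin{theorem}\label{Rmatrix}
The series $R=1+r+\cdots$ has the following properties.
\begin{enumerate}[(1)]
\item $R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}$.
\item $\widetilde R=(1\otimes e^{-\kappa})R^{-1}(1\otimes e^{\kappa})$.
\item $\mu^{\op}(\widetilde R)=e^{-\kappa}$.
\item $\mu(\widetilde R)=Q^{-1}e^{-\kappa'}Q$ for an invertible series $Q$ in $\Ar(X_1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is the Yang--Baxter equation for $F(U)$.

Coassociativity of the coaction says that
$\sum\beta_1\otimes\beta_2\otimes\alpha=\sum\beta\otimes\beta'\otimes\alpha'\alpha$, where the primes denote a second copy.
Hence $\sum S(\beta)\beta'\otimes\alpha'\alpha=1\otimes1$, and so
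$$\widetilde R=\sum\alpha\otimes\pi S(\beta).$$
It follows that $\theta$ is left multiplication by $\mu^{\op}(\widetilde R)$, and Theorem \ref{theta} gives (3).
By the first identity in Lemma \ref{thetalemma}, we have $\pi S(h)=e^{-\kappa}\,\pi S^{-1}(h)\,e^{\kappa}$ for $h\in\calH$, which gives (2).

To prove (4), we use the algebra map $\Delta_J=J^{-1}\Delta(-)J:U\to U\otimes U$.
The hexagon identities for the braiding, together with Theorem \ref{EK}(3), give
\begin{gather}\label{hexagon}
(\Delta_J\otimes1)R=R_{13}R_{23},\qquad(1\otimes\Delta_J)R=R_{13}R_{12}.
\end{gather}
Since $(\varepsilon\otimes\varepsilon)\Delta_J=\varepsilon$, the series $(\varepsilon\otimes1)R$ and $(1\otimes\varepsilon)R$ are invertible idempotents, and thus they are equal to $1$.

Put $Q=\mu(S_0\otimes1)J$, and define an anti-automorphism of $U$ by $S_J(x)=Q^{-1}S_0(x)Q$.
Applying $\mu(S_0\otimes1)$ to $J\Delta_J(x)=\Delta(x)J$, we obtain
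$$\mu(S_J\otimes1)\Delta_J(x)=\varepsilon(x)1.$$
Apply this to \eqref{hexagon} and to $(1\otimes\Delta_J)R^{-1}=R_{12}^{-1}R_{13}^{-1}$.
The results are
$$(S_J\otimes1)R=R^{-1},\qquad(1\otimes S_J)R=\widetilde R,\qquad(1\otimes S_J)R^{-1}=R .$$
Hence $S_J\otimes S_J$ fixes $R$, and therefore it fixes $\widetilde R$.
We conclude that
$$\mu(\widetilde R)=\mu(S_J\otimes S_J)\widetilde R=S_J(\mu^{\op}(\widetilde R))=Q^{-1}e^{-\kappa'}Q .\qedhere$$
\end{proof}

\begin{corollary}\label{moves}
Modulo XII, we have $R*R^{-1}=R^{-1}*R=1$.
Modulo FI, we have $\mu(R^{\pm1})=\mu^{\op}(R^{\pm1})=1$.
\end{corollary}

\begin{proof}
Modulo XII, Theorem \ref{Rmatrix}(2) and Lemma \ref{slide} give $\widetilde R=R^{-1}$, which is the first assertion.

Modulo FI, any factor $e^{\pm\kappa}$ or $e^{\pm\kappa'}$ inserted in a diagram can be deleted.
Thus we again have $\widetilde R=R^{-1}$, and Theorem \ref{Rmatrix}(3) and (4) give $\mu^{\op}(R^{-1})=\mu(R^{-1})=1$.
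Write $R=\sum p\otimes q$.
Applying $\mu^{\op}$ to $\widetilde R*R=1$ and $\mu$ to $R*\widetilde R=1$, we get
$$\sum q\,\mu^{\op}(\widetilde R)\,p=1,\qquad\sum p\,\mu(\widetilde R)\,q=1 .$$
Hence $\mu^{\op}(R)=\mu(R)=1$ modulo FI.
\end{proof}

\subsection{Construction of the invariant}
Let $\T$ be the standard or the braid-like theory, with or without R1.
For a Gauss diagram $G$ on $X$, choose small intervals around the ends of the arrows.
Define
$$Z(G)\in\prod_{n\ge0}\Ar^{\T}_n(X)$$
by replacing each arrow of sign $\pm$ with $R^{\pm1}$, placing the first strand at the tail and the second strand at the head.
This is well defined because the relation 6T is local.

\begin{theorem}\label{main}
The series $Z(G)$ is invariant under the moves in $\T$.
The map \eqref{symbol} is an isomorphism for every $X$ and $n$, and also for descending knots.
\end{theorem}

\begin{proof}
Invariance under R2b is the equation $RR^{-1}=R^{-1}R=1$, and invariance under R3 is Theorem \ref{Rmatrix}(1).
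If $\mathrm{R2c}\in\T$, then XII holds in $\Ar^{\T}(X)$, and if $\mathrm{R1}\in\T$, then FI holds.
Invariance under these moves therefore follows from Corollary \ref{moves}.

The series $Z\langle G\rangle$ is obtained by replacing each arrow of sign $\pm$ with $R^{\pm1}-1=\pm r+\cdots$.
So it has no terms of degree less than $|G|$, and for $G=D^+$ its lowest term is $D$.
Let $w$ be a weight system of degree $n$, and let $v$ be the composite of $w$ with the degree $n$ part of $Z$.
Then $v$ has type $\le n$ and $w_v=w$.
By Lemma \ref{easy}, the map \eqref{symbol} is an isomorphism.

For descending knots, consider the linear map which makes a diagram on $X_1$ descending by reversing the arrows whose heads precede their tails, with a factor $-1$ for each.
If $r_{ji}=-r_{ij}$, then $\CYB_{123}$ is antisymmetric in its three indices.
Hence this map sends each 6T relation, up to sign, to a 6T relation among descending diagrams.
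The same is clear for XII and FI, and descending diagrams are left unchanged.
The argument above now applies to the composite of this map with $Z$.
\end{proof}

\section{Virtual knots without the third move}\label{sectionR2}
In this section, $\T$ is the R2-only theory, with or without R1, and $X$ is a circle or an interval.
All constructions preserve descending diagrams, so the descending case is included.
The argument follows the pattern of Bergman's diamond lemma \cite{Bergman}.

\subsection{Bad pairs}
A \emph{block} is a single arrow or a pair.
A \emph{neighbor} of a pair $P$ is a block $P'$, with no arrow in common with $P$, which satisfies one of the following conditions.
\begin{itemize}
\item The tails of $P'$ immediately follow the tails of $P$, and the heads of $P'$ immediately follow the heads of $P$.
\item The same holds with ``precede'' in place of ``follow''.
\end{itemize}
We call $P$ \emph{bad} if it is parallel and has no neighbor, or if it is antiparallel and has a neighbor.
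Let $D^P$ denote the result of flipping $P$ in $D$.
Flipping $P$ does not change its neighbors, so $P$ is bad in exactly one of $D$ and $D^P$.

\begin{lemma}\label{bad}
Let $P$ be a bad pair of a diagram $D$.
\begin{enumerate}[(1)]
\item $P$ contains no isolated arrow, and has no arrow in common with another pair.
\item The bad pairs of $D^P$ are the bad pairs of $D$ other than $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a pair contains an isolated arrow, then it is antiparallel, and its tails and heads form four consecutive ends.
Such a pair has no neighbor, so it is not bad.

Let $\{a,b\}$ and $\{b,c\}$ be distinct pairs, with the tails in the order $a,b,c$.
The heads are in the order $a,b,c$ or $c,b,a$.
In the first case, $c$ is a neighbor of $\{a,b\}$ and $a$ is a neighbor of $\{b,c\}$, so neither pair is bad.
In the second case, a neighbor of $\{a,b\}$ would have to contain $c$.
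If it followed $\{a,b\}$, then the head of $c$ would be at most two steps after the head of $a$, with only heads in between, and so a circle would contain only heads.
This is impossible since $X$ is connected.
A preceding neighbor would similarly give a circle containing only tails.
The same applies to $\{b,c\}$.
Thus neither pair is bad, and (1) follows.

By (1), applied to $D$ and to $D^P$, it remains to consider a pair $P_1$ disjoint from $P$.
We show that if $P_1$ has a neighbor $P'$, then it has one which is equal to $P$ or disjoint from $P$.
This argument will not use that $P$ is bad.
If $P'$ is a single arrow of $P$, then $P$ itself is a neighbor of $P_1$.
If $P'=\{b,d\}$ and $P=\{b,c\}$ with $c\neq d$, then the ends of $b$ lie between those of $c$ and $d$.
As $c\notin P_1$, it is the ends of $d$ which are next to $P_1$, and so $d$ is a neighbor of $P_1$.
A neighbor which is equal to $P$ or disjoint from $P$ survives the flip.
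Hence $P_1$ has a neighbor in $D$ if and only if it has one in $D^P$.
\end{proof}

Call a diagram \emph{reducible} if it has a bad pair, or if $\mathrm{R1}\in\T$ and it has an isolated arrow.
By Lemma \ref{bad}(2), the irreducible diagrams span $\Ar^{\T}(X)$.

\subsection{Construction of the invariant}
Fix $n$, and set diagrams of degree greater than $n$ equal to zero.
On $X_2$, let $p_k=r^k$, and let $q_k=r*\cdots*r$ with $k$ factors.
Put
$$y=\sum_{k\ge0}(-1)^kq_k,\qquad f=\sum_{k\ge2}(-1)^k(p_k-q_k).$$
For a diagram $E$ with a marked arrow, let $E[f]$ be the result of substituting $f$ for that arrow.
Let $M$ be the span of arrow diagrams on $X$ modulo all $E[f]$ and, if $\mathrm{R1}\in\T$, modulo FI.
It is filtered by the subspaces $M_{\ge d}$ spanned by diagrams of degree at least $d$.
The lowest term of $E[f]$ is a relation XII, so we have surjections $\Ar^{\T}_d(X)\to M_{\ge d}/M_{\ge d+1}$ for $d\le n$.

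\begin{lemma}\label{flat}
These surjections are isomorphisms.
\end{lemma}

\begin{proof}
For a bad pair $P$ of $D$, merge $P$ into one marked arrow to obtain $E$, and put
$$\rho(D,P)=\pm E[f]=D-D^P+(\text{terms of higher degree}).$$
Every nonzero $E[f]$ arises in this way.
We choose one relation $\rho_D$ for each reducible diagram $D$.
If $\mathrm{R1}\in\T$ and $D$ has an isolated arrow, then we take $\rho_D=D$.
Otherwise, we take $\rho_D=\rho(D,P')$ for some bad pair $P'$.
Let $\Lambda$ be the span of the chosen relations.

We show that every $\rho(D,P)$ lies in $\Lambda$, by descending induction on the degree and, for a fixed degree, by induction on the number of bad pairs.
If $\rho_D=D$, then every term of $\rho(D,P)$ has an isolated arrow by Lemma \ref{bad}(1), and we are done.
Suppose that $\rho_D=\rho(D,P')$ with $P'\ne P$.
The two pairs are disjoint, so we can merge both and substitute $f$ for both marked arrows.
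Expanding the result in the two possible orders, we obtain
$$\rho(D,P)-\rho(D^{P'},P)\equiv\rho(D,P')-\rho(D^{P},P')$$
modulo relations $E[f]$ whose lowest terms have greater degree than $D$.
By Lemma \ref{bad}(2), the second term on each side is defined and involves a diagram with fewer bad pairs.
Hence $\rho(D,P)\in\Lambda$.

Thus $\Lambda$ is the whole space of relations of $M$, and $\dim M$ is at least the number of irreducible diagrams of degree at most $n$.
This number is at least $\sum_{d\le n}\dim\Ar^{\T}_d(X)$, which proves the lemma.
\end{proof}

\begin{theorem}\label{mainR2}
For the R2-only theory, with or without R1, the map \eqref{symbol} is an isomorphism for round, long and descending knots.
\end{theorem}

\begin{proof}
Define $Z'(G)\in M$ by replacing each positive arrow with $1+r$ and each negative arrow with $y$.
Invariance under R2c follows from $(1+r)*y=y*(1+r)=1$.
Since $y+f$ is the inverse of $1+r$ for the ordinary product, we have
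$$(1+r)y=1-(1+r)f,\qquad y(1+r)=1-f(1+r),$$
and this gives invariance under R2b.
When $q_k$ with $k\ge1$ is substituted for an isolated arrow, its innermost arrow is isolated.
This gives invariance under R1 if $\mathrm{R1}\in\T$.

We have $Z'\langle G\rangle=0$ for $|G|>n$, and $Z'\langle D^+\rangle=D$ for $|D|=n$.
By Lemma \ref{flat}, a weight system $w$ of degree $n$ is a functional on $M_{\ge n}$.
Extend it to $M$ and compose with $Z'$.
The result is an invariant $v$ of type $\le n$ with $w_v=w$, and Lemma \ref{easy} completes the proof.
\end{proof}

Theorems \ref{main} and \ref{mainR2} together prove Conjecture \ref{BHLRconj}.

\section{Perspectives}\label{sectionperspectives}
Let $\T$ be the standard theory with R1, and let $\mathcal{A}_m$ be the space of chord diagrams of degree $m$ on an interval, modulo the 4T and 1T relations.
Polyak \cite{Polyak} considered the map
$$\av:\mathcal{A}_m\to\Ar^{\T}_m(X_1)$$
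which replaces each chord by the sum of its two orientations, that is, by $t$.

\begin{corollary}\label{GPVcor}
The following are equivalent for each $n$.
\begin{enumerate}[(1)]
\item For all $m\le n$, every $\K$-valued Vassiliev invariant of degree $\le m$ of classical long knots extends to an invariant of type $\le m$ of long virtual knots.
\item The map $\av$ is injective in all degrees $m\le n$.
\end{enumerate}
\end{corollary}

\begin{proof}
A crossing change reverses both the sign and the direction of an arrow.
By Lemma \ref{easy}, the restriction of $v\in\calV^{\T}_m(X_1)$ to classical knots is therefore a Vassiliev invariant of degree $\le m$ with weight system $w_v\circ\av$.

If (1) holds, then by Kontsevich's theorem every functional on $\mathcal{A}_m$ factors through $\av$, and (2) follows.
Conversely, assume (2), and let $u$ be a Vassiliev invariant of degree $\le m$.
Its weight system has the form $w\circ\av$.
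By Theorem \ref{main}, we have $w=w_v$ for some $v\in\calV^{\T}_m(X_1)$.
The difference of $u$ and the restriction of $v$ has degree $\le m-1$, and (1) follows by induction.
\end{proof}

We do not know whether $\av$ is injective in every degree.
Our construction of $Z$ uses an associator, and hence it says nothing about weight systems with values in $\mathbb{Z}$ or in a field of positive characteristic.
The proof of Lemma \ref{bad} uses that $X$ is connected, and we have not treated the R2-only theory for links.

\end{document}
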